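\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\title{A critical exponent for second bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Creg{{\mathcal C}_{\rm reg}}

\begin{document}
\maketitle

\begin{abstract}
For every $1<p<\infty$ we construct a group $\Gamma$ with four
generators such that $H^2_b(\Gamma;\ell^q(\Gamma))\neq0$ exactly when
$q\ge p$. Its second bounded cohomology vanishes with real
coefficients, and for every isometric representation on a
$q$-uniformly convex Banach space with $q<p$. The critical exponent is
a measure equivalence invariant that takes every value in
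$[1,\infty]$. In particular, the Monod--Shalom class $\Creg$ depends on
the exponent $2$ in its definition, and it contains groups with
$H^2_b(\Gamma;\R)=0$.
\end{abstract}

\section{Introduction}
\subsection{Bounded cocycles and negative curvature}
Let $G$ be a countable group and $E$ a {\it $G$-module}, that is, a
real Banach space with a linear isometric action of $G$. A {\it
cocycle} will mean a bounded, equivariant, alternating map
$\omega:G^3\to E$ such that
$$\omega(y,z,w)-\omega(x,z,w)+\omega(x,y,w)-\omega(x,y,z)=0.$$
Cocycles modulo coboundaries of bounded equivariant cochains form the
space $H^2_b(G;E)$, which carries the quotient seminorm.

Hyperbolic geometry produces such classes with little regard for the
coefficients. Bestvina, Bromberg and Fujiwara \cite{BBF} proved that if
$G$ is acylindrically hyperbolic and has no nontrivial finite normal
subgroup, then $H^2_b(G;E)$ is infinite dimensional for every uniformly
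convex $E\neq0$. In the opposite direction, Monod and Shalom \cite{MS}
proposed the class $\Creg$ of groups with $H^2_b(G;\ell^2(G))\neq0$ as
a cohomological notion of negative curvature, and based their orbit
equivalence rigidity theorems on it. Monod \cite[Problem J]{ICM} asked
whether this class has a geometric characterization.

One would like to know whether the choice of $\ell^2$ matters here. Does
a nonzero class with one of these coefficients force nonzero classes
with the others? Put
$$P(G)=\{p\in[1,\infty)\mid H^2_b(G;\ell^p(G))\neq0\},\qquad
p_b(G)=\inf P(G).$$
Standard arguments show that $P(G)$ is empty or a half-line, and that
$p_b(G)\in[1,\infty]$ is an invariant of measure equivalence
(Proposition \ref{ME}). As far as we know, the only sets known to occur
were $\emptyset$ and $[1,\infty)$.

\subsection{Modulus of convexity and main result}
For $q\ge2$, a Banach space is {\it $q$-uniformly convex} if there is
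$c>0$ such that
\begin{equation}\label{convex}
\Big\|\frac{u+v}2\Big\|^q+c\|u-v\|^q\le\frac{\|u\|^q+\|v\|^q}2
\end{equation}
for all $u,v$. Hilbert spaces are $2$-uniformly convex, and $L^q$ is
$q$-uniformly convex. We show that bounded cohomology detects this
exponent.

\begin{thm}\label{main}
For every $1<p<\infty$ there is a group $\Gamma$ with four generators
such that
\begin{enumerate}[(i)]
\item $P(\Gamma)=[p,\infty)$,
\item $H^2_b(\Gamma;\R)=0$, and
\item $H^2_b(\Gamma;E)=0$ for every $q$-uniformly convex
$\Gamma$-module $E$ with $q<p$.
\end{enumerate}
\end{thm}

For countable groups we can list all the possibilities.

\begin{thm}\label{all}
The sets $P(G)$, for $G$ countable, are exactly $\emptyset$ and the
half-lines $[p,\infty)$ and $(p,\infty)$ with $1\le p<\infty$.
\end{thm}

\begin{cor}
\begin{enumerate}[(i)]
\item The measure equivalence invariant $p_b$ takes every value in
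$[1,\infty]$ on finitely generated groups.
\item There is a finitely generated $\Gamma\in\Creg$ with
$H^2_b(\Gamma;\R)=0$ and $H^2_b(\Gamma;\ell^q(\Gamma))=0$ for all $q<2$.
\item For every $p>2$ there is a finitely generated $\Gamma$ with
$H^2_b(\Gamma;\ell^p(\Gamma))\neq0$ whose second bounded cohomology
vanishes for every unitary representation on a Hilbert space.
\end{enumerate}
\end{cor}

So the theorem of \cite{BBF} does not extend to $\Creg$, and any
geometric characterization of $\Creg$ has to distinguish $2$ from every
other exponent.

The proof rests on two matching estimates. Adjoin to $G$ an involution
$t$ subject to $(gt)^n=1$ for all $g\in G$, where $n$ is large and
even. Every class with $\ell^p$ coefficients extends to the new group,
with its norm multiplied by at most $1+\exp(-cn^{\log_2p})$ (Corollary
\ref{extend}). Conversely, every extension multiplies the norm by at
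least $1+\exp(-c'n^{\log_2p})$ (Theorem \ref{contract}). We repeat this
operation infinitely often, letting $n$ grow like a power of the
logarithm of the number of steps. Whether the product of the factors
converges then depends on $p$.

\begin{remark}
We do not know whether $\Gamma$ can be finitely presented. We also make
no claim that our classes come from quasi-cocycles.
\end{remark}

\subsection{Known examples and earlier methods}
\begin{itemize}
\item $P(G)=[1,\infty)$ for non-elementary hyperbolic groups
\cite{MMS}, and more generally for acylindrically hyperbolic groups
\cite{Ham,HO}. These groups also have infinite dimensional
$H^2_b(G;\R)$.
\item $P(G)=\emptyset$ for amenable groups and for direct products of
two infinite groups \cite{BM,MS}.
\item The real bounded cohomology of a non-abelian free group is now
known to be infinite dimensional in every degree $\ge2$ \cite{MZ}. We
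only consider degree two.
\end{itemize}

Several of our ideas have predecessors. We extend a cocycle by summing
over cosets, as in \cite{HO,FPS}. For free products this is isometric
\cite{six}. In general it loses a constant factor, which we cannot
afford, so we replace projections by probability measures in the spirit
of Mineyev \cite{Min}. Lemma \ref{cone} is a version of Cannon's cone
type argument \cite{Can}. Applying uniform convexity at an almost
extremal value is the key step of \cite{BBF}, and Calegari \cite{Cal}
used almost extremal configurations to show that homogeneous
quasi-morphisms on groups with a law are homomorphisms.

\section{Cocycles from polygons}\label{s:poly}
\subsection{The complex}
Let $G$ be a nontrivial group. Assign to each $g\neq1$ an even integer
$n(g)\ge100$ so that
\begin{equation}\label{ultra}
n(g^{-1})=n(g),\qquad n(gh)\le\max\{n(g),n(h)\}\quad(g,h,gh\neq1).
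\end{equation}
Let $G^+$ be the quotient of $G*\langle t\mid t^2\rangle$ by the normal
closure $\mathcal N$ of the elements $(gt)^{n(g)}$. The free product
acts on the tree with vertices $xG$ and edges $x\langle t\rangle$, where
$x\langle t\rangle$ joins $xG$ to $xtG$. Let $X$ be the quotient of this
tree by $\mathcal N$. A {\it polygon} is the image in $X$ of a translate
of the axis of some $gt$, $g\ne1$.

\begin{lemma}\label{sc}
\begin{enumerate}[(i)]
\item $G$ embeds in $G^+$, and $X$ is a bipartite simplicial graph. The
edges at a vertex $xG$ correspond to the elements of $xG$.
\item Polygons are embedded cycles. Two distinct edges $e,e'\in xG$ lie
on exactly one polygon, and its length is $n(e^{-1}e')$.
\item If $G'<G$ is given the restriction of $n$, then $(G')^+$ embeds in
$G^+$ and meets $G$ in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subword $tgt$ determines a relator up to conjugacy and inversion, so
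pieces have at most three syllables. By Greendlinger's lemma for free
products \cite[Theorem V.9.3]{LS}, every nontrivial element of
$\mathcal N$ contains more than $9/10$ of a relator. Hence the tree
covers $X$, there are no short cycles, and $(gt)^kh\notin\mathcal N$ for
$h\in G$ and $0<k\le n(g)/2$. The edges $e,e'$ lie on a unique
translate of an axis, namely the line that turns by $e^{-1}e'$ at every
vertex. Filling in the polygons gives a simply connected complex, so $X$
is bipartite.

For (iii), let $w\in G'*\langle t\rangle$ and $h\in G$ satisfy $1\neq
wh^{-1}\in\mathcal N$. Then $w$ contains more than half of a relator
$(gt)^{n(g)}$, necessarily with $g\in G'$. So $w$ can be shortened in
$(G')^+$, and this can be repeated until $w=h$.
\end{proof}

We say that $e$ and $e'$ {\it span} the polygon in (ii). The length of a
polygon $C$ is denoted by $|C|$.

\begin{lemma}\label{gate}
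For each vertex $x$ and polygon $C$, the function $d(x,\cdot)$ has a
unique local minimum $\pi_Cx$ on $C$.
\end{lemma}

\begin{proof}
Let $v$ be a local maximum. Take geodesics from $v$ to $x$ that start
with the two edges of $C$, and stop them at their next common vertex
$v'$. They bound a reduced disc diagram whose interior arcs are single
edges. If it has one cell, that cell is $C$ and we are done. Otherwise
$\sum(4-i(R))\ge6$, where $R$ runs over the cells that meet the boundary
in one arc and $i(R)$ is the number of interior arcs of $R$
\cite[Theorem V.4.3]{LS}. If $i(R)\le3$, the outer arc of $R$ is not
geodesic, so it has $v$ or $v'$ in its interior. Thus there are exactly
two such cells, both with $i(R)=1$, and the one at $v$ is $C$. So all of
$C$ except one edge consists of two paths descending from $v$, and $v$
is the only local maximum.
\end{proof}

We call $\pi_Cx$ the {\it gate} of $x$ on $C$. It follows that polygons
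are convex and that $d(x,v)=d(x,\pi_Cx)+d(\pi_Cx,v)$ for $v\in C$. Put
$d_C(x,y)=d(\pi_Cx,\pi_Cy)$. Let $D_v(x)$ be the set of first edges of
geodesics from $v$ to $x$. These edges {\it descend} for $x$, and $v$ is
a {\it peak} if there is more than one. Two edges at $v$ both descend
if and only if the gate on the polygon they span is antipodal to $v$.

\begin{lemma}\label{stay}
Let $v\in C$.
\begin{enumerate}[(i)]
\item If $d_C(v,x)\ge2$, then $D_v(x)\subset C$.
\item If $d_C(v,x)\ge3$, then $d_{C'}(v,x)\le1$ for every other polygon
$C'\ni v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $d(v,x)$. Let $v,v_1,v_2$ descend along
$C$, and suppose that $e\in D_v(x)$ is not in $C$. The polygon $C'$
spanned by $e$ and $vv_1$ has $d_{C'}(v_1,x)=|C'|/2-1$. By induction it
contains $v_1v_2$, so $C'=C$, a contradiction. In (ii), the first two
edges of every geodesic from $v$ to $x$ lie in $C$ by (i), so they do
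not both lie in $C'$.
\end{proof}

In particular $|D_v(x)|\le2$. Note also that if $v\in C'$ and
$d_{C'}(v,x)\le1$, then $D_v(x)$ determines $\pi_{C'}x$. We say that $x$
and $x'$ {\it agree} at a vertex or an edge if they have the same gate
on every polygon that contains it.

\begin{lemma}\label{cone}
Suppose that a geodesic from $x'$ to $u$ crosses an edge $f=vw$ from $v$
to $w$, and that $x,x'$ agree at $f$. Then they agree at $u$, and $v$
lies on a geodesic from $x$ to $u$.
\end{lemma}

\begin{proof}
The gates on the polygons through $f$ show that $f\in D_w(x)$, and they
determine which other edges at $w$ descend. So $D_w(x)=D_w(x')$. On a
polygon through $w$ that does not contain $f$, both gates are within $1$
of $w$ by Lemma \ref{stay}(i), so they are equal. Thus $x,x'$ agree at
$w$. Continue along the geodesic.
\end{proof}

We say that $x$ is {\it far from $u$ on $C$} if $d_C(u,x)\ge3$.

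\begin{lemma}\label{far}
Let $v=\pi_Cu$.
\begin{enumerate}[(i)]
\item If $x$ is far from $u$ on $C$, then $x$ and $\pi_Cx$ agree at $u$,
and some geodesic from $u$ to $x$ passes through $v$ and then $\pi_Cx$.
\item If $y,z$ are far from $u$ on $C$ and $D_v(y)=D_v(z)$, then
$\pi_{C'}y=\pi_{C'}z$ for every polygon $C'\neq C$ through $u$.
\item If $y,z\in C$ and $C'\neq C$, then $d_{C'}(y,z)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{stay}, $x$ and $\pi_Cx$ agree at $v$. As $v$ lies on a
geodesic from $\pi_Cx$ to $u$, Lemma \ref{cone} gives (i). In (ii) we
may now assume $y,z\in C$. They have equal gates on all other polygons
through $v$. If $u\neq v$, they therefore agree at the first edge of a
geodesic from $v$ to $u$, and Lemma \ref{cone} applies. If (iii) failed,
then by (i) a geodesic from $y$ to $z$ would contain three consecutive
edges of $C'$. But $C$ is convex.
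\end{proof}

\begin{lemma}\label{turn}
Let $u\ne o$, and suppose that $d_C(o,u)\le2$ for all $C\ni o$. Let $f$
be the first edge of a geodesic from $o$ to $u$. Suppose that $f\notin
D_o(y)$ and that $d_C(o,y)\le|C|/2-3$ for all $C\supset f$. Then $o$
lies on a geodesic from $y$ to $u$. If $d(o,u)\ge3$, then $y$ and $o$
agree at $u$.
\end{lemma}

\begin{proof}
Let the geodesic be $o,o_1,o_2,\dots$. By hypothesis $o_1$ is not a peak
for $y$, and then neither is $o_2$. This proves the lemma if
$d(o,u)\le2$. Otherwise no polygon contains the first three edges. So
the gate of $y$ on a polygon through $o_2o_3$ is $o_1$ if the polygon
contains $o_1o_2$, and is $o_2$ if it does not. The same is true of the
gate of $o$. Now apply Lemma \ref{cone}.
\end{proof}

\subsection{Extending a cocycle}
Fix $1<p<\infty$ for the rest of this section. Put $\alpha=\log_2p$,
$\kappa=3^{-p}/2400$ and $K=1800\cdot3^p$. Choose positive numbers
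$\delta<1/100$, then $\eta\le\sqrt\delta/3$ and $\gamma<1/4$, so that
$$2^p(2\sqrt\delta)^{p-1}\le\kappa,\qquad
(1-\delta)^{p-1}(1+10^6\eta)\le1-\gamma.$$
Choose $\theta>0$ so small that $\psi(r)=r\exp(-(\theta/r)^\alpha)$ is
within $\eta/2$ of $r$ on $(0,1]$. The reason for using this function is
the identity
\begin{equation}\label{psi}
\psi(2r)^p=2^pr^{p-1}\psi(r).
\end{equation}
{\it From now on we assume that all $n(g)\ge n_0:=40/\eta$.} For even
$n\ge n_0$ put $\epsilon_n=\exp(-(\theta n/44)^\alpha)$, and define a
nondecreasing function $\tau=\tau_n$ on $\{0,\dots,n\}$ by
$\tau(n-j)=1-\tau(j)$ and
$$\tau(j)=\begin{cases}0&j\le20,\\
\psi((j+2)/n)&20<j<n/2-20,\\
1/2&n/2-20\le j\le n/2.\end{cases}$$
Then $|\tau(j)-j/n|\le\eta$, and $|\tau(i)-\tau(j)|\le3\eta$ when
$|i-j|\le4$. For $j<n/2$ we have
\begin{equation}\label{double}
\tau(2j+2)^p\le\begin{cases}6\tau(j)+\epsilon_n&\text{always},\\
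\kappa\tau(j)+\epsilon_n&\text{if }\tau(j)\le\sqrt\delta.\end{cases}
\end{equation}
Indeed, for $j\le20$ the left side is at most $\psi(44/n)\le\epsilon_n$.
For $j>n/5$ we have $\tau(j)\ge1/6$. In between we use \eqref{psi} with
$r=(j+2)/n$, noting that $r\le2\sqrt\delta$ if $\tau(j)\le\sqrt\delta$.
We write $\tau_C$ and $\epsilon_C$ when $n=|C|$.

We call an element $x\in G^+$ a {\it point}. Its distances and gates are
those of the vertex $xG$. For each vertex $v$ we define a probability
measure $\mu_v(x)$ on the edges at $v$, writing $e$ for the point mass
at $e$.
\begin{itemize}
\item If $v=xG$, then $\mu_v(x)$ is the edge corresponding to $x$.
\item If some polygon $C\ni v$ has $j=d_C(v,x)\ge3$, let $e\in D_v(x)$
and $e'$ be its edges at $v$, and put
$\mu_v(x)=(1-\tau_C(j))e+\tau_C(j)e'$.
\item Otherwise $\mu_v(x)$ is the unique descending edge.
\end{itemize}
By Lemma \ref{stay} this is well defined, and the second formula also
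holds when $j=2$. A descending edge has mass at least $1/2$. For every
edge $e=vw$,
\begin{equation}\label{edge}
\mu_v(x)(e)+\mu_w(x)(e)\ge1-3\eta,
\end{equation}
since either one term is $1$ or the sum is $1-\tau_C(j)+\tau_C(j-1)$.

Let $\omega$ be a cocycle on $G$ with values in $\ell^p(G\times\Z)$,
where $G$ acts on the first factor. The second factor is only a label,
to be used in Section \ref{s:tower}. By equivariance $\omega$ is defined
on each coset $v$ of $G$, with values in $\ell^p(v\times\Z)$. Extend it
trilinearly to measures and put
$$\omega^+(x,y,z)=\sum_v\omega\big(\mu_v(x),\mu_v(y),\mu_v(z)\big).$$
Each term is alternating and satisfies the cocycle identity. The sum is
$G^+$-equivariant and restricts to $\omega$ on $G$. It remains to bound
it.

Fix three points $x,y,z$. Let $a_v$ be the $\ell^1$-norm of
$\mu_v(x)\wedge\mu_v(y)\wedge\mu_v(z)$, that is, the sum of the absolute
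values of the $3\times3$ minors. The terms of $\omega^+(x,y,z)$ have
disjoint supports, and the term at $v$ has norm at most
$a_v\|\omega\|_\infty$. We use three evident facts. First, $a_v$ is at
most the probability that independent edges with these three laws are
distinct. Second, $a_v=0$ if two of the measures coincide. Third, if
$\mu_v(y)$ and $\mu_v(z)$ are supported on the edges $e,e'$ of a polygon
$C$, then
\begin{equation}\label{wedge}
a_v=|\mu_v(y)(e)-\mu_v(z)(e)|\cdot\mu_v(x)(\text{edges not in }C),
\end{equation}
which vanishes unless $d_C(v,x)\le1$.

\subsection{Locating the nonzero terms}
Call a vertex $u$ {\it minor} if for two of the three points, say $y$
and $z$, either $\mu_u(y)=\mu_u(z)$, or there is a polygon $C'\ni u$ on
which both are far from $u$ and $d_{C'}(y,z)\le4$.

\begin{lemma}\label{minor}
At most $9$ minor vertices have $a_u\neq0$, and each has $a_u\le3\eta$.
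\end{lemma}

\begin{proof}
If $a_u\neq0$, the second alternative holds. By \eqref{wedge},
$a_u\le3\eta$ and $d_{C'}(u,x)\le1$. Since $\tau$ is constant near $0$
and near $n/2$, the gates of $y$ and $z$ on $C'$ are distinct and lie on
the same side of $\pi_{C'}x$, at distances between $16$ and $|C'|/2-16$
from it. It suffices to show that only one polygon has this property.

Suppose that $C''$ is another, with $d(x,C'')\le d(x,C')$, and let
$w=\pi_{C''}x$. Then $x$ is not far from $w$ on $C'$, since otherwise
Lemma \ref{far}(i) gives $d(x,w)>d(x,C')$. So Lemma \ref{far}(ii)
applies to $w$ and $C'$. It gives $\pi_{C''}y=\pi_{C''}z$, a
contradiction.
\end{proof}

Say that $y$ {\it follows} a vertex $o$ at $u$ if $D_u(y)\cap
D_u(o)\neq\emptyset$ and $d_{C'}(o,y)\le2$ for all $C'\ni u$. If two of
the points follow $o$ at $u$, then $u$ is minor, and if all three do,
then $a_u=0$. Indeed, either some $C'\ni u$ has $d_{C'}(u,o)\ge5$, and
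these points are far from $u$ on $C'$, or their measures are all the
same point mass.

\begin{lemma}\label{twofar}
Suppose that $y,z$ are far from $u$ on $C$ and $a_u\neq0$. If $u\in C$,
then $d_C(u,x)\le1$. If $u\notin C$, then $u$ is minor, $d_C(u,x)\le2$,
and $D_v(y)\neq D_v(z)$ at $v=\pi_Cu$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{wedge}. If $u\notin C$, every point
that is far from $u$ on $C$ follows $v$ at $u$, by Lemma \ref{far}(i)
and (iii). The last claim follows from Lemma \ref{far}(ii).
\end{proof}

A vertex $o$ is a {\it center} if $D_o(x),D_o(y),D_o(z)$ are pairwise
disjoint, and no polygon through $o$ has two of the three gates within
$4$ of the antipode of $o$. A vertex that minimizes the sum of the
distances to $x,y,z$ is a center.

Call $o$ {\it dominant} if $a_o>1-\delta$. Then independent edges chosen
from any two of the measures at $o$ coincide with probability less than
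$\delta$. In particular, no edge has mass $\ge1/2$ for two of the points,
so $o$ is a center. Moreover, if the edges of a polygon $C$ at $o$
descend for $x$ and for $y$ respectively, then $\tau_C(d_C(o,x))$ and
$\tau_C(d_C(o,y))$ are at most $2\delta$, and so
\begin{equation}\label{short}
d_C(o,x),\ d_C(o,y)\le|C|/8.
\end{equation}

\begin{lemma}\label{locate}
Let $o$ be a center, $u\neq o$ and $a_u\neq0$. After renaming the
points, one of the following holds.
\begin{enumerate}[(A)]
\item $d(o,u)\ge3$, and there is a polygon $C\ni o,u$ with
$d_C(u,x)\le1$ and $\pi_Cz=o$, whose edges at $o$ descend for $x$ and
for $y$ respectively.
\item $d(o,u)\le2$, and there is a polygon $C\ni o,u$ with
$d_C(o,y)\ge3$.
\item $u$ is minor and $o$ is not dominant.
\end{enumerate}
In particular, fewer than $100$ vertices have $a_v\neq0$.
\end{lemma}

\begin{proof}
{\it Case 1: $d(o,u)\le2$.} Let $f$ and $f'$ be the first and last edges
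of the geodesic from $o$ to $u$. Since $f$ descends for at most one
point and $a_u\neq0$, some point $y$ has $f\notin D_o(y)$ and
$\mu_u(y)\neq f'$. For any such $y$ there are two possibilities. Either
the middle vertex of the geodesic is a peak with descending edges
$f,f'$, or the geodesic descends from $u$ to $o$ and $d_C(u,y)>20$ for
some $C\ni u$. In both cases, using Lemma \ref{stay}(i) in the second,
the geodesic lies on a polygon $C$ with $d_C(o,y)\ge3$, and
\begin{equation}\label{near}
1-\mu_u(y)(f')=\tau_C\big(d_C(o,y)+d(o,u)\big).
\end{equation}
So (B) holds.

{\it Case 2: $d_C(o,u)\ge3$ for some $C\ni o$.} A point has gate $o$ on
$C$ unless an edge of $C$ at $o$ descends for it. So one point, say $z$,
has gate $o$. If two did, then $a_u=0$ by Lemma \ref{far}(i). Hence the
edges of $C$ at $o$ descend for $x$ and for $y$. The gates of $x$ and $y$
are not both within $2$ of $v=\pi_Cu$, since they would then be within
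$4$ of the antipode of $o$. So we may assume that $y$ and $z$ are far
from $u$ on $C$, and Lemma \ref{twofar} applies. If $u\in C$ we get (A).
Otherwise $u$ is minor, $d_C(u,x)\le2$ and $D_v(y)\neq D_v(z)$. The last
two statements are incompatible with \eqref{short}, so (C) holds.

{\it Case 3: $d(o,u)\ge3$ and $d_C(o,u)\le2$ for all $C\ni o$.} Let $f$
be the first edge from $o$ to $u$. Every point $y$ with $f\notin D_o(y)$
follows $o$ at $u$. This is given by Lemma \ref{turn}, unless
$d_C(o,y)\ge|C|/2-2$ for some $C\supset f$. In that case $u\notin C$ and
$y$ is far from $u$ on $C$, and we use Lemma \ref{far}(i) and (iii). So
$u$ is minor. If $o$ were dominant, two points would give $f$ mass less
than $1/2$. Lemma \ref{turn} would apply to both, giving $a_u=0$.

There are at most $12$ polygons in (A), with $6$ vertices $u$ each, and
at most $3$ in (B), with $4$ each. Lemma \ref{minor} completes the count.
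\end{proof}

\subsection{The norm of the extension}

\begin{lemma}\label{l1}
$\sum_va_v\le1+10^6\eta$. Hence $\sum_va_v^p\le1-\gamma$ if no vertex is
dominant.
\end{lemma}

\begin{proof}
Minor vertices contribute at most $27\eta$. Let $V$ be the set of the
other vertices with $a_v\neq0$.

Suppose first that on some polygon $C$ the three gates are pairwise at
least $5$ apart. By Lemma \ref{twofar}, each $u\in V$ lies on $C$ within
$1$ of a gate. For $u$ near $\pi_Cx$, the first factor in \eqref{wedge}
is at most $l_x/|C|+2\eta$, where $l_x$ is the length of the arc between
$\pi_Cy$ and $\pi_Cz$ that misses $\pi_Cx$. By \eqref{edge}, the second
factors at these three vertices add up to at most $1+6\eta$. Since
$l_x+l_y+l_z=|C|$, the sum over $V$ is at most $(1+6\eta)^2$.

Now suppose that there is no such polygon, and let $o$ be a center. If
$u$ is of type (A) and $d(o,u)\ge10$, then $d_C(x,z)\ge5$, and
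$d_C(x,y)\ge5$ by the definition of a center. Hence $d_C(y,z)\le4$ and
$u$ is minor. So $V$ lies within $10$ of $o$, and thus in a subtree $T$
of $X$ with at most $1000$ edges.

Working outward from a root of $T$ and using \eqref{edge}, we can couple
random edges $e_v$ of law $\mu_v(x)$, $v\in T$, so that each edge $vw$
of $T$ equals $e_v$ or $e_w$ with probability at least $1-3\eta$. If
this happens for all edges of $T$, then for any distinct $v,w\in T$
either $e_v$ leads toward $w$ in $T$, or $e_w$ leads toward $v$. Do this
independently for $x,y,z$. Outside an event of probability $9000\eta$,
the three edges are distinct at no more than one vertex. So the sum over
$V$ is at most $1+100\cdot9000\eta$.
\end{proof}

At a dominant vertex there is no such margin, and we need
\eqref{double}. For three edges at a vertex, let $\chi=0$ if they are
distinct and $\chi=1$ otherwise. Let $\hat\epsilon$ be the largest
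$\epsilon_C$ among the polygons spanned by two of them, or $0$ if there
is none.

\begin{prop}\label{dominant}
Let $o$ be dominant. Then $o$ lies on a geodesic from $x$ to $y$. If
$\|\omega\|_\infty\le1$ and $e_x,e_y,e_z$ are independent edges with
laws $\mu_o(x),\mu_o(y),\mu_o(z)$, then
$$\|\omega^+(x,y,z)\|^p\le
\E\big[\|\omega(e_x,e_y,e_z)\|^p+\chi/4+K\hat\epsilon\big].$$
\end{prop}

\begin{proof}
Assume $o\ne yG$. If $d_C(o,y)\ge3$ for some $C\ni o$, then $\pi_Cx=o$
or \eqref{short} holds. So $o$ lies on a shortest arc between the two
gates, and Lemma \ref{far}(i) gives the first claim. Otherwise it follows
from Lemma \ref{turn}, because the edge descending for $y$ has
$\mu_o(x)$-mass less than $1/2$.

For the second claim it suffices to bound $\sum_{u\neq o}a_u^p$ by
$\E[\chi/4+K\hat\epsilon]$. Let $C_y$ be the polygon through $o$ with
$d_{C_y}(o,y)\ge3$, if there is one. For an edge $f$ at $o$ put
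$$b_y(f)=\begin{cases}1&f\in D_o(y),\\
\tau_{C_y}(2d_{C_y}(o,y)+2)&f\subset C_y,\ f\notin D_o(y),\\
0&\text{otherwise},\end{cases}$$
and define $b_x,b_z$ in the same way. Let $b$ be the maximum of the
products of two of these functions. We claim that $a_u\le3b$ for $u\neq
o$. For $u$ of type (A), \eqref{wedge} and \eqref{short} give
$$a_u\le\tau_C\big(d_C(o,x)+d_C(o,y)+1\big)\le b.$$
For $u$ of type (B), \eqref{near} gives $1-\mu_u(y)(f')\le b_y(f)$, and
likewise for $x$ and $z$. Among three distinct edges at $u$, two differ
from $f'$. This proves the claim.

Say $b=b_y(f)b_z(f)\neq0$, and put $m_y=\mu_o(y)(f)$ and
$m_z=\mu_o(z)(f)$. Since $m_ym_z\le\E\chi<\delta$, we may assume
$m_y\le\sqrt\delta$. By \eqref{double},
$$b^p\le(\kappa m_y+\epsilon')(6m_z+\epsilon''),$$
where $\epsilon'=\epsilon_{C_y}$, and $\epsilon''$ is $0$ if $f\in
D_o(z)$ and $\epsilon_{C_z}$ otherwise. Descending edges have mass at
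least $1/2$, so $\epsilon'm_z$ and $\epsilon''m_y$ are at most
$2\E\hat\epsilon$. If $\epsilon''\neq0$, then by \eqref{ultra} the
descending edges of $y$ and $z$ span a polygon $C$ with
$\epsilon_C\ge\min\{\epsilon',\epsilon''\}$. So
$\epsilon'\epsilon''\le4\E\hat\epsilon$. Altogether
$b^p\le6\kappa\E\chi+18\E\hat\epsilon$. Multiplying by $100\cdot3^p$
finishes the proof.
\end{proof}

Together with Lemma \ref{l1} this shows that $\omega^+$ is a cocycle, and
it gives the following.

\begin{cor}\label{extend}
If $n(g)=n\ge n_0$ for all $g$, then
$\|\omega^+\|_\infty^p\le(1+K\epsilon_n)\|\omega\|_\infty^p$.
\end{cor}

To obtain finitely generated groups we need one more fact.

\begin{lemma}\label{sub}
If $G'<G$, $x,y\in(G')^+$ and $o$ is dominant, then $\mu_o(x)$ and
$\mu_o(y)$ are supported on one and the same coset of $G'$.
\end{lemma}

\begin{proof}
Let $X'$ be the connected subgraph formed by the edges $w\langle
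t\rangle$ with $w\in(G')^+$. By Lemma \ref{sc}(iii), its edges at a
vertex form a coset of $G'$, and any two of them span a polygon in $X'$.
Take a path in $X'$ from a vertex $v$ to $x$. An interior local maximum
of $d(x,\cdot)$ along it can be removed by cancelling a backtrack or by
going the other way around a polygon. This replaces a vertex by strictly
lower ones, so the process ends, and it ends with a geodesic in $X'$.

By Lemma \ref{stay}(i), a polygon $C\ni v$ with $d_C(v,x)\ge3$ contains
the first two edges of this geodesic, so it lies in $X'$. Hence $D_v(x)$
and the support of $\mu_v(x)$ lie in $X'$, and the same holds for $y$.
In particular every geodesic from $y$ to $x$ lies in $X'$, so $o\in X'$
by Proposition \ref{dominant}.
\end{proof}

\section{Triviality of cocycles}
We now show that the loss in Corollary \ref{extend} cannot be avoided.
This section does not depend on the previous one.

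\subsection{Poisson boundaries}
Let $H$ be a countable group, and $(B,\nu)$ the Poisson boundary of a
symmetric random walk whose step distribution has full support. Let $E$
be a separable dual $H$-module. We use the following results.
\begin{itemize}
\item For every amenable $H$-space $S$, the alternating equivariant
$L^\infty$ cochains on $S$ compute $H^*_b(H;E)$ with its seminorm
\cite{BM}, \cite[Theorem 7.5.3]{Mon}. The space $B$ is amenable.
\item Every equivariant measurable map $B^2\to E$ is essentially
constant \cite{BM,Kai}. We refer to this as double ergodicity.
\end{itemize}
Thus $H^2_b(H;E)$ is isometric to the space of cocycles on $B^3$. The
next statement is \cite[Corollary 7.6]{MS} when $p=2$, and the proof is
the same.

\begin{prop}\label{ME}
$P(H)$ is empty or a half-line, and $P(H)\cap(1,\infty)$ is invariant
under measure equivalence.
\end{prop}

\begin{proof}
A nonzero cocycle $B^3\to\ell^p(H)$ is also one with values in
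$\ell^q(H)$ for $q>p$. Let $\Sigma$ be a measure equivalence coupling of
$H$ with $\Lambda$, and let $1<p\in P(\Lambda)$. By \cite[Section
4]{MS}, $H^2_b(\Lambda;\ell^p(\Lambda))$ injects into
$H^2_b(H;L^\infty(\Sigma;\ell^p(\Lambda))^\Lambda)$. The latter module
is contained in $L^p(\Sigma)\cong L^p(Y;\ell^p(H))$, where $Y$ is a
fundamental domain for $H$. So there is a nonzero cocycle $B^3\to
L^p(Y;\ell^p(H))$. Integrating it against a suitable function on $Y$
shows that $p\in P(H)$.
\end{proof}

\begin{lemma}\label{union}
Let $H$ be an increasing union of subgroups. A class in $H^2_b(H;E)$
that vanishes on each of them is zero.
\end{lemma}

\begin{proof}
There are chain maps of norm at most one, in both directions, between
the bar complex of a group and the complex on its boundary. The standard
homotopy from their composition to the identity has a bound independent
of the group. A cocycle with trivial class maps to zero on $B^3$, so it
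has a primitive whose norm is at most a universal multiple of its own.
Apply this to the subgroups and take a pointwise weak-$*$ limit of the
primitives.
\end{proof}

\subsection{Detecting a translation}
Let $H$ be an infinite subgroup of a countable group $\Gamma$. Call a
pair $(E,q)$ {\it admissible} in the following three cases:
\begin{enumerate}[(a)]
\item $E$ is a separable $q$-uniformly convex $\Gamma$-module;
\item $E=\ell^q(\Gamma)$ and $1\le q<\infty$;
\item $E=\R$ with the trivial action, and $q=1$.
\end{enumerate}
Constants $M,M',M''$ below depend only on $(E,q)$. The next lemma says
that an almost extremal cocycle cannot be translated without leaving the
unit ball.

\begin{lemma}\label{test}
Let $(E,q)$ be admissible, $0<\varepsilon<1$, and let $\omega:B^3\to E$
be a cocycle for $H$ with $1-\varepsilon<\|\omega\|_\infty\le1$. There
are a probability measure $\lambda$ with bounded density with respect to
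$\nu$, and a set $A\subset B^2$ of positive measure, such that for
$(\xi,\xi')\in A$ the function $f=\omega(\xi,\cdot,\xi')$ satisfies
\begin{equation}\label{T}
\|e\|^q\le M\Big(\varepsilon+\int(\|f+e\|-1)_+\,d\lambda\Big)
\quad\text{for all }e\in E,\ \|e\|\le2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find, for almost every $(\xi,\xi')$, some
$\lambda\ll\nu$ that satisfies \eqref{T}. After doubling $M$ we can then
take $\lambda$ from a fixed countable $L^1$-dense family of bounded
densities, and one member works on a set of positive measure. Note also
that \eqref{T} follows from
\begin{equation}\label{T2}
\int\|f+e\|^q\,d\lambda\ge1-M'\varepsilon+\|e\|^q/M'.
\end{equation}

(a) By \eqref{convex}, every minimizing sequence for
$e\mapsto\|f+e\|_\infty$ converges. The unique minimizer is a
measurable, equivariant, antisymmetric function of $(\xi,\xi')$, so it is
$0$ by double ergodicity. The minimum is invariant, hence constant, hence
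equal to $\|\omega\|_\infty$. The minimax theorem on the weakly compact
ball $\|e\|\le2$ now gives $\lambda$ with
$\int\|f+e\|^qd\lambda\ge(1-\varepsilon)^q$ on this ball. Integrating
\eqref{convex} for the pair $f+e,\ f$ gives \eqref{T2}.

(b) Choose a finitely supported $u$ with $1-\varepsilon<\|u\|\le1$ such
that $\|\omega-u\|<\varepsilon$ on a set of positive measure. Consider
the set of $h\in H$ for which $Z_h=\{\|f-hu\|<\varepsilon\}$ has
positive measure. It depends equivariantly on $(\xi,\xi')$, so its
cardinality is almost everywhere a nonzero constant. It is infinite,
since otherwise its indicator function would be a nonzero equivariant map
$B^2\to\ell^2(H)$. Choose $h_1,\dots,h_k$ in it so that the $h_iu$ have
disjoint supports, with $2k^{-1/q}\le\varepsilon$. The restrictions of
$e$ to these supports have average norm at most $\varepsilon$. Hence the
average of $\|h_iu+e\|^q$ is at least $\|u\|^q+\|e\|^q-M''\varepsilon$.
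The average of the normalized restrictions of $\nu$ to the $Z_{h_i}$
therefore satisfies \eqref{T2}.

(c) As in (a), the minimizer is $0$. So both $\{f>1-\varepsilon\}$ and
$\{f<-1+\varepsilon\}$ have positive measure. Giving each of them mass
$1/2$ yields \eqref{T}.
\end{proof}

\subsection{Detecting a loss of norm}

\begin{thm}\label{contract}
Let $(E,q)$ be admissible, $H<G<\Gamma$, $t\in G$ and $n\ge2$. Suppose
that $(ht)^n=1$ for all $h\in H$. Then every $\beta\in H^2_b(G;E)$
satisfies $\|\beta|_H\|\le(1-\varepsilon_q(n))\|\beta\|$, where
$$\varepsilon_q(n)=\exp(-c'n^{\log_2q})\quad(q>1),\qquad
\varepsilon_1(n)=n^{-c'},$$
and $c'$ depends only on $(E,q)$.
\end{thm}

\begin{proof}
The induced $G$-space $S=G\times_HB$ is amenable \cite{Zim}. It is a
disjoint union of translates of $B$, and restriction to $H$ is realized
by restricting cochains to $B$. So it suffices to take a cocycle
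$\omega$ on $S^3$ with $\|\omega\|_\infty\le1$ whose restriction to $B^3$
has norm greater than $1-\varepsilon$, and to bound $\varepsilon$ from
below. Let $\lambda$ and $A$ be given by Lemma \ref{test}.

Put $c(x,x';y,y')=\omega(x,x',y')-\omega(x,x',y)$. For absolutely
continuous probability measures on $S$, or generic point masses, let
$[\sigma,\sigma';\zeta,\zeta']$ be the integral of $\|c\|$ with respect
to their product. By the cocycle identity, this is symmetric under
exchanging the two pairs and satisfies the triangle inequality in each
pair.

{\it Step 1: a cycle that is locally generic.} Let $w_1,\dots,w_4$ be the
positions at time $T$ of independent random walks on $H$, with limit
points $\xi_1,\dots,\xi_4\in B$. Martingale convergence, applied to
$y\mapsto\omega(\cdot,\cdot,y)\in L^1(\sigma\otimes\sigma';E)$, shows
that for fixed absolutely continuous $\sigma,\sigma'$,
\begin{equation}\label{mart}
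\E[\sigma,\sigma';w_i\nu,\xi_i]\to0\quad\text{and}\quad
\E[\sigma,\sigma';w_i\nu,w_i\nu]\to0\qquad(T\to\infty).
\end{equation}
Put $a=w_1w_2^{-1}$ and $b=w_3tw_4^{-1}$. Then $ab$ is conjugate to an
element of $Ht$, so $(ab)^n=1$. Put $g_{2k}=(ab)^k$, $g_{2k+1}=(ab)^ka$
and $\lambda_k=g_k\lambda$. Let $(\xi_k^-,\xi_k^+)$ be $g_k(\xi_4,\xi_1)$
for even $k$ and $g_k(\xi_2,\xi_3)$ for odd $k$. We claim that
\begin{equation}\label{base}
\E[\lambda_k,\lambda_k;\lambda_{k\pm l},\xi_k^\pm]\to0\qquad(l=1,2).
\end{equation}
After translation by $g_k^{-1}$ there are eight such brackets. Each has
the form $[\lambda,\lambda;w_iusu'\lambda,\xi_i]$, where
$s\in\{1,t,t^{-1}\}$ and $u,u'$ are possibly empty products of the other
$w_j^{\pm1}$, each $j$ being used at most once. Put $w=w_iu$. Since
$\lambda$ has bounded density and $\nu$ is stationary, the expectation is
at most a fixed multiple of
$$\E[\nu,\nu;ws\nu,\xi_i]\le
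\E[s\nu,\nu;w^{-1}\nu,w^{-1}\nu]+\E[\nu,\nu;w_i\nu,\xi_i].$$
As $w^{-1}$ has the law of the walk at a time $\ge T$, both terms tend to
zero by \eqref{mart}.

With a positive probability independent of $T$, both $(\xi_4,\xi_1)$ and
$(\xi_2,\xi_3)$ lie in $A$. So we can fix a generic outcome in which this
holds and the brackets in \eqref{base} are at most $\varepsilon$. Then
$f_k=\omega(\xi_k^-,\cdot,\xi_k^+)$ satisfies \eqref{T} with respect to
$\lambda_k$, for every $k$.

{\it Step 2: doubling.} Let $\rho(L)$ be the maximum of $\varepsilon$ and
of all $[\lambda_k,\lambda_k;\lambda_{k\pm l},\xi_k^\pm]$ with $1\le l\le
L$. Thus $\rho(2)=\varepsilon$ and $\rho\le2$. Put
$$e_k(x,y)=\int\big(\omega(x,z,y)-f_k(z)\big)\,d\lambda_k(z).$$
Since $\omega(x,z,y)-\omega(x,z',y)=\pm c(z,z';x,y)$, we have
$$\int\|f_k+e_k(x,y)-\omega(x,\cdot,y)\|\,d\lambda_k\le
[\lambda_k,\lambda_k;x,\xi_k^-]+[\lambda_k,\lambda_k;y,\xi_k^+].$$
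The left side dominates the integral in \eqref{T}, because
$\|\omega\|_\infty\le1$. So if $x,y$ are independent with laws
$\lambda_{k-l},\lambda_{k+l'}$ and $1\le l,l'\le L$, then
$\E\|e_k(x,y)\|^q\le3M\rho(L)$. By the cocycle identity,
$$\pm c(x,x';y,y')=e_k(x,y)-e_k(x',y)-e_k(x,y')+e_k(x',y').$$
For $L\ge2$, $j=k-L+1$ and $1\le l'\le L$, it follows that
$$[\lambda_j,\lambda_j;\lambda_{j+L},\lambda_{j+L-1+l'}]
\le4(3M\rho(L))^{1/q}.$$
The same holds in the other direction along the cycle. The triangle
inequality now gives $\rho(2L-1)\le M'\rho(L)^{1/q}$, with $M'\ge1$.
After $i=\lceil\log_22n\rceil$ steps,
\begin{equation}\label{iterate}
\rho(2n)\le(M')^{1+q^{-1}+\dots+q^{1-i}}\,\varepsilon^{q^{-i}}.
\end{equation}

{\it Step 3: closing the cycle.} Since $\lambda_{\pm2n}=\lambda$, we have
$[\lambda,\lambda;\xi_0^-,\xi_0^+]\le2\rho(2n)$. So $f_0$ is within
$2\rho(2n)$ of its mean $\bar f$ in $L^1(\lambda)$. Choose a unit vector
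$v$ with $\|v-\bar f\|\ge1$, and apply \eqref{T} to $e=v-\bar f$. This
gives $1\le3M\rho(2n)$. Since $2^i\le4n$, comparison with
\eqref{iterate} gives the required lower bound for $\varepsilon$.
\end{proof}

\begin{cor}\label{vanish}
Let $(E,q)$ be admissible, and let $G<\Gamma$ be an increasing union of
infinite subgroups $H_m$. Suppose that $t_m\in H_{m+1}$ and
$(ht_m)^{n_m}=1$ for all $h\in H_m$. If $\sum_m\varepsilon_q(n_m)=\infty$,
then $H^2_b(G;E)=0$.
\end{cor}

\begin{proof}
For every class $\beta$ we have $\|\beta|_{H_k}\|\le\|\beta\|\prod_{m\ge
k}(1-\varepsilon_q(n_m))=0$. The seminorm is a norm in degree two, so
Lemma \ref{union} applies.
\end{proof}

\section{Towers and proofs of the main theorems}\label{s:tower}
We recall the extension to a free product $A_1*A_2$. For a coset $Y$ of a
factor, viewed as a vertex of the Bass--Serre tree, let $p_Y(x)\in Y$ be
the edge at $Y$ in the direction of the edge $x$. Given a cocycle on each
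factor, with values in $\ell^p(A_i\times\Z)$, the formula
\begin{equation}\label{free}
\omega(x,y,z)=\sum_Y\omega(p_Y(x),p_Y(y),p_Y(z))
\end{equation}
defines a common extension. At most one term is nonzero, and for that
term $p_Y(x)^{-1}p_Y(y)$ is a syllable of $x^{-1}y$.

Both theorems use a tower
$$G_0=1,\qquad H_m=G_{m-1}*F^{(m)},\qquad G_m=H_m^+,\qquad
G_\infty=\bigcup_mG_m,$$
where $F^{(m)}$ is a copy of $F_2$ and the new involution in $G_m$ is
$t_m$. Given $p$, fix a cocycle $F_2^3\to\ell^p(F_2)$ of norm at most
$1/2$ whose class is nonzero \cite{BBF,MMS}. Let $\sigma_m$ be its copy
on $F^{(m)}$, with values in $\ell^p(F^{(m)}\times\{m\})$.

\begin{proof}[Proof of Theorem \ref{main}]
Take the constants of Section \ref{s:poly} for the given $p$. Let $n_d$
be the least power of two with $n_d\ge L(\log(d+1))^{1/\alpha}$, where
$L$ is so large that $n_1\ge n_0$ and $K\sum_d\epsilon_{n_d}\le\gamma$.

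{\it The group.} For $1\le k\le m$, let $H_{k,m}<H_m$ be generated by
$F^{(k)},\dots,F^{(m)}$ and $t_k,\dots,t_{m-1}$. The {\it depth} of
$g\in H_m\setminus\{1\}$ is the least $d$ such that $g\in H_{m-d+1,m}$.
We form $G_m=H_m^+$ using $n(g)=n_d$ for $g$ of depth $d$. This satisfies
\eqref{ultra}. Put $G_{k,m}=\langle H_{k,m},t_m\rangle$, and use these
subgroups to define depth in $G_m$ in the same way.

We have $H_{k,m}=G_{k,m-1}*F^{(m)}$, where $G_{m,m-1}=1$, and
$G_{k,m}=H_{k,m}^+$ by Lemma \ref{sc}(iii). By induction on $m-k$,
shifting the indices of the generators gives depth-preserving
isomorphisms $H_{m-k+1}\to H_{k,m}$ and $G_{m-k+1}\to G_{k,m}$. So
raising all indices by one is an injective endomorphism of $G_\infty$.
Let $\Gamma$ be the ascending HNN extension, with stable letter $s$. It
is generated by $s$, $t_1$ and $F^{(1)}$, and
$$\Gamma=N\rtimes\langle s\rangle,\qquad
N=\bigcup_{j\ge0}s^{-j}G_\infty s^j.$$

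{\it Vanishing.} Since $n_d$ divides $n_m$ for $d\le m$, we have
$(ht_m)^{n_m}=1$ for all $h\in H_m$. Let $(E,q)$ be admissible with
$q<p$. Then $\varepsilon_q(n_m)=m^{-o(1)}$, so $H^2_b(G_\infty;E)=0$ by
Corollary \ref{vanish}. The same holds for the conjugates of $G_\infty$,
and hence for $N$ by Lemma \ref{union}. As $\Gamma/N$ is amenable,
restriction to $N$ is injective \cite[Section 8.6]{Mon}. So
$H^2_b(\Gamma;E)=0$. Every cocycle takes values in a separable submodule,
so this proves (ii), (iii) and $P(\Gamma)\subset[p,\infty)$.

{\it Non-vanishing.} Starting from $G_0$, build a cocycle $\omega$ by
alternating \eqref{free}, with $\sigma_m$ on the new factor, and the
operation $\omega\mapsto\omega^+$. Short polygons occur at every stage,
so Corollary \ref{extend} is not enough to bound $\omega$. Put
$$\phi_d=1-K\sum_{i\ge d}\epsilon_{n_i}\in[1-\gamma,1].$$
We prove by induction that, if $x^{-1}y$ has depth $d$,
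\begin{equation}\label{ind}
\|\omega(x,y,z)\|^p\le\phi_d\ \text{ on }H_m,\qquad
\|\omega(x,y,z)\|^p\le\phi_{d+1}\ \text{ on }G_m.
\end{equation}
On $H_m$, each syllable of $x^{-1}y$ either lies in $F^{(m)}$ or has depth
at most $d-1$ in $G_{m-1}$. So the first bound follows from the bound on
$\sigma_m$ and the second bound for $m-1$.

On $G_m$, if there is no dominant vertex, Lemma \ref{l1} gives the bound
$1-\gamma$. Otherwise we bound the integrand in Proposition
\ref{dominant}. If $e_x,e_y,e_z$ are not distinct, it is at most
$1/4+\gamma\le\phi_1$. If they are distinct, let $d'$ be the least depth
in $H_m$ of $e_x^{-1}e_y$, $e_y^{-1}e_z$ and $e_z^{-1}e_x$. By the first
bound in \eqref{ind} and alternation, the integrand is at most
$$\phi_{d'}+K\epsilon_{n_{d'}}=\phi_{d'+1}.$$
After translating $x$ to $1$, Lemma \ref{sub} for the subgroup
$H_{m-d+1,m}$ gives $d'\le d$. This proves \eqref{ind}.

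We now have a cocycle $\omega$ on $G_\infty$ of norm at most $1$ that
restricts to $\sigma_m$ on every $F^{(m)}$. Identify $N\times\Z$ with
$\Gamma$ by $(x,k)\mapsto xs^k$, so that $\omega$ takes values in
$\ell^p(\Gamma)$. For $x,y,z\in N$ the vectors
$$s^{-j}\omega(s^jxs^{-j},s^jys^{-j},s^jzs^{-j})$$
are defined for large $j$. Let $\Omega(x,y,z)$ be their weak limit with
respect to a fixed Banach limit in $j$. Then $\Omega$ is bounded and
alternating, satisfies the cocycle identity, and is equivariant for the
action of $\Gamma$ on $N=\Gamma/\langle s\rangle$. So it pulls back to a
cocycle $\Gamma^3\to\ell^p(\Gamma)$. Its restriction to $F^{(1)}$ is
$\sigma_1$, which takes values in the complemented submodule
$\ell^p(F^{(1)}s)$. Hence its class is nonzero, and $p\in P(\Gamma)$.
Proposition \ref{ME} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Proposition \ref{ME} no other sets occur. We have $P(\Z)=\emptyset$
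and $P(F_2)=[1,\infty)$, so by Theorem \ref{main} it remains to realize
$(p_0,\infty)$ for $p_0\ge1$. Build the tower with a constant even
exponent $n_m\ge100$ at stage $m$, where
$$n_m\sim\Big(\frac{\log m}{\log\log m}\Big)^{1/\log_2p_0}\quad(p_0>1),
\qquad n_m\sim\exp\sqrt{\log m}\quad(p_0=1).$$
Then $\varepsilon_{p_0}(n_m)=m^{-o(1)}$, so $p_0\notin P(G_\infty)$ by
Corollary \ref{vanish}.

Let $p>p_0$, and take the constants of Section \ref{s:poly} for $p$. Then
$\sum\epsilon_{n_m}<\infty$. Choose $k$ so that $n_m\ge n_0$ for $m\ge
k$. Extend $\sigma_k$ up the tower, using the zero cocycle on $G_{k-1}$
and on the later free factors. By Corollary \ref{extend}, the result is a
bounded cocycle with values in $\ell^p(G_\infty\times\{k\})$. Its class
is nonzero on $F^{(k)}$, so $p\in P(G_\infty)$.
\end{proof}

\end{document}
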